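\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restateptt}{Theorem \ref{th:ptt}}
\newtheorem*{restatesharp}{Theorem \ref{th:sharp}}

\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{A short proof of the isolation theorem\\ for highly connected induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penev, Thomass\'e, and Trotignon showed that minimum degree $2k^2$ forces a $(k+1)$-connected induced subgraph in which fewer than $2k^2$ vertices, and not all vertices, have a neighbor in the rest of the graph. We give a short proof of this theorem. Each vertex of a set is weighted by the suitably truncated proportion of its neighbors that lie outside the set, and the subgraph is induced by any minimal set of size greater than $k$ and weight less than $k$.

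With one more step, the argument replaces both occurrences of $2k^2$ by $k^2+k$. This matches a lower bound of the same authors, and determines two functions whose values they left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs with at least one vertex. A graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and cannot be disconnected by deleting $k$ or fewer of them. Mader~\cite{mader} proved that a graph of average degree at least $4k$ has a $(k+1)$-connected subgraph. Under a minimum degree hypothesis, one can also limit the way in which such a subgraph is attached to the rest of the graph. The earliest result of this kind known to us is the following, which we quote in the form used in~\cite{klrw}.

\begin{theorem}[Thomassen~\cite{thomassen}]\label{th:thomassen}
For every positive integer $k$, every graph of minimum degree greater than $4k^2$ has a $k$-connected subgraph on more than $4k^2$ vertices, at most $2k^2$ of which have a neighbor outside the subgraph.
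\end{theorem}

Penev, Thomass\'e, and Trotignon~\cite{ptt} obtained connectivity $k+1$ from minimum degree $2k^2$ (see Theorem~\ref{th:ptt}). Theirs is the only proof with these constants that we know of. Statements of this type have recently been used to find induced subdivisions in graphs of large girth~\cite{gh,kw}.

The proof in~\cite{ptt} repeatedly splits a subgraph along a small cutset, while keeping a certain weight below a threshold. The lighter side may be unusable, and much of the work goes into showing that one can then continue with the other side. We choose a different weight, for which the lighter side is always usable, and so this part of the proof disappears. The new weight also leads to the optimal bound (see Theorem~\ref{th:sharp}).

Section~\ref{sec:main} contains the statements and a comparison with earlier arguments. The short proof is in Section~\ref{sec:short}, and the optimal bound is derived in Section~\ref{sec:sharp}. Neither of these two sections relies on an outside result.

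\section{Main results}\label{sec:main}

For a graph $G$, we write $\delta(G)$ for the minimum degree, $N(v)$ for the set of neighbors of a vertex $v$, and $G[X]$ for the subgraph induced by $X\subseteq V(G)$. As in~\cite{ptt}, the \emph{frontier} $\partial(X)$ consists of those vertices of $X$ that have a neighbor outside $X$, and $\partial(H)$ stands for $\partial(V(H))$. A \emph{cut-partition} of a graph is a partition $(A,B,C)$ of its vertex set in which $A,B\neq\emptyset$ and no edge joins $A$ to $B$; we allow $C=\emptyset$. Here is the theorem that we reprove.

\begin{theorem}[Penev, Thomass\'e, and Trotignon~\cite{ptt}]\label{th:ptt}
For every positive integer $k$, every graph $G$ with $\delta(G)\geq 2k^2$ has a $(k+1)$-connected induced subgraph $H$ with $\partial(H)\subsetneq V(H)$ and $|\partial(H)|\leq 2k^2-1$.
\end{theorem}

Our proof gives $|\partial(H)|\leq k^2+k-1$ with no extra work. One further step weakens the hypothesis as well.

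\begin{theorem}\label{th:sharp}
For every positive integer $k$, every graph $G$ with $\delta(G)\geq k^2+k$ has a $(k+1)$-connected induced subgraph $H$ with $\partial(H)\subsetneq V(H)$ and $|\partial(H)|\leq k^2+k-1$.
\end{theorem}

\subsection*{Weights}

Taking a minimal subgraph that satisfies a counting condition, and showing that one side of any small cutset inherits the condition, is the method of Mader~\cite{mader}. The idea of weighting the frontier is taken from~\cite{ptt}. There, a frontier vertex weighs the \emph{number} of its outside neighbors, capped at $k$. A vertex of a cutset can then weigh $k$ on both sides, and this leads to the threshold $2k^2$. However, every set of fewer than $2k$ vertices is below that threshold, so the lighter side may consist entirely of frontier vertices. To handle this case, the authors distinguish weak and strong vertices, prove that the other side retains a vertex outside its frontier, and estimate the weight of that side by a second computation. A related weight, the degree deficit truncated from above and below, was used by Krone~\cite{krone} to find a $(k+1)$-connected subgraph in every graph of minimum degree at least $3k-1$. That proof does not address the frontier, and it also treats small sides separately.

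We truncate the \emph{proportion} of outside neighbors instead. A vertex of a cutset divides its neighbors between the two sides, so it cannot lose most of them on both sides at once. In the units of~\cite{ptt}, which are $k+1$ times smaller than ours, such a vertex now costs $k+1$ rather than $2k$, and the threshold drops to $k(k+1)$. This is low enough for small sides to be excluded by their weight alone.

\subsection*{Bounds}

Following~\cite{ptt}, let $\psi_c(k)$ be the least integer $t$ with the following property: every graph $G$ with $\delta(G)>t$ either is $(k+1)$-connected, or has a cut-partition $(A,B,C)$ with $|C|\leq t$ for which $G[A\cup C]$ is $(k+1)$-connected. The number $\psi(k)$ is defined in the same way, with ``$(k+1)$-connected'' replaced by ``in $\mathcal G$''; here $\mathcal G$ ranges over all hereditary classes, and $G$ over all graphs built from members of $\mathcal G$ by repeatedly gluing along at most $k$ vertices. It is proved in~\cite{ptt} that
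\begin{equation}\label{eq:known}
k^2+k-1\leq\psi(k)\leq\psi_c(k)\leq 2k^2-1,
\end{equation}
and, by a separate case analysis, that $\psi_c(2)=5$. The values for $k\geq3$ are left open there, as is the question of whether $\psi=\psi_c$.

\begin{corollary}\label{cor:psi}
For every positive integer $k$, we have $\psi(k)=\psi_c(k)=k^2+k-1$.
\end{corollary}

\begin{proof}
Let $G$ and $H$ be as in Theorem~\ref{th:sharp}. Either $H=G$, or the sets $A=V(H)\sm\partial(H)$, $B=V(G)\sm V(H)$, and $C=\partial(H)$ form a cut-partition of $G$ with $G[A\cup C]=H$. Hence $\psi_c(k)\leq k^2+k-1$, and the first two inequalities of~\eqref{eq:known} give the rest.
\end{proof}

\subsection*{An open question}

For $k\geq2$, the lower bound in~\eqref{eq:known} comes from a graph of minimum degree $k^2+k-1$ in which every $(k+1)$-connected induced subgraph $H$ satisfies $\partial(H)=V(H)$. The degree bound in Theorem~\ref{th:sharp} therefore cannot be lowered. We have not determined whether a smaller frontier can be guaranteed when the minimum degree is much larger than $k^2$.

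\section{Proof of Theorem~\ref{th:ptt}}\label{sec:short}

Fix a positive integer $k$ and a graph $G$ of minimum degree $\delta\geq k^2+k$. Set $f(0)=0$, and for $t>0$, let $f(t)$ be the point of the interval $[\frac1{k+1},\frac{k}{k+1}]$ closest to $t$. For $X\subseteq V(G)$ and $v\in X$, define
\[
p_X(v)=\frac{|N(v)\sm X|}{|N(v)|}
\qquad\text{and}\qquad
w(X)=\sum_{v\in X}f(p_X(v)).
\]
Call $X$ \emph{light} if $w(X)<k$. The set $V(G)$ is light, since $w(V(G))=0$. Each vertex of $\partial(X)$ contributes at least $\frac1{k+1}$ to $w(X)$, and so
\begin{equation}\label{eq:frontier}
|\partial(X)|\leq k^2+k-1\quad\text{for every light set $X$.}
\end{equation}

\begin{lemma}\label{l:split}
If $(A,B,C)$ is a cut-partition of $G[X]$, then
\[
w(A\cup C)+w(B\cup C)\leq w(X)+|C|.
\]
\end{lemma}

\begin{proof}
No edge joins $A$ to $B$, so each vertex of $A\cup B$ contributes equally to the two sides. Let $v\in C$, and set $a=p_{A\cup C}(v)$, $b=p_{B\cup C}(v)$, and $x=p_X(v)$. Only the neighbors outside $X$ are counted in both $a$ and $b$, so $a+b\leq 1+x$. It suffices to show that $f(a)+f(b)\leq 1+f(x)$. Since $f$ never exceeds $\frac{k}{k+1}$, this holds if $\min\{f(a),f(b)\}\leq\frac1{k+1}$ or $f(x)=\frac{k}{k+1}$. Otherwise, $f(a)+f(b)\leq a+b\leq 1+x\leq 1+f(x)$.
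\end{proof}

\begin{lemma}\label{l:large}
If $X$ is light and $|X|>k$, then $|X|>\delta-k$.
\end{lemma}

\begin{proof}
Set $n=|X|$, and suppose that $k+1\leq n\leq\delta-k$. Then
\[
n(\delta+1-n)\geq(k+1)(\delta-k)\geq k\delta,
\]
by concavity in $n$ and because $\delta\geq k^2+k$. So every $v\in X$ satisfies $p_X(v)\geq 1-\frac{n-1}{\delta}\geq\frac kn$. As $0<\frac kn\leq\frac{k}{k+1}$, we also have $f(p_X(v))\geq\frac kn$. Summing over $X$ gives $w(X)\geq k$, a contradiction.
\end{proof}

\begin{restateptt}
For every positive integer $k$, every graph $G$ with $\delta(G)\geq 2k^2$ has a $(k+1)$-connected induced subgraph $H$ with $\partial(H)\subsetneq V(H)$ and $|\partial(H)|\leq 2k^2-1$.
\end{restateptt}

\begin{proof}
Among the light sets with more than $k$ vertices, of which $V(G)$ is one, let $X$ be minimal, and set $H=G[X]$. By~\eqref{eq:frontier} and Lemma~\ref{l:large},
\[
|\partial(X)|\leq k^2+k-1\leq 2k^2-k\leq\delta-k<|X|.
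\]
This gives both assertions about $\partial(H)$. In particular, some vertex of $X$ has all its neighbors in $X$, and so $|X|\geq\delta+1\geq k+2$.

Suppose that $H$ is not $(k+1)$-connected. Then it has a cut-partition $(A,B,C)$ with $|C|\leq k$. We may take $|C|=k$: as long as $|C|<k$, one of $A$ and $B$ has at least two vertices, and we move one of them to $C$. By Lemma~\ref{l:split}, $w(A\cup C)+w(B\cup C)<2k$, so $A\cup C$ or $B\cup C$ is light. But both are proper subsets of $X$ with more than $k$ vertices, contrary to the choice of $X$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

We keep the notation of Section~\ref{sec:short}, where~\eqref{eq:frontier} and both lemmas were proved for $\delta\geq k^2+k$. Under this hypothesis, Lemma~\ref{l:large} still allows light sets of size strictly between $k^2$ and $k^2+k$, and such sets equal their frontier. We deal with them by discarding the small side of the cutset, as is done in~\cite{ptt}.

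\begin{restatesharp}
For every positive integer $k$, every graph $G$ with $\delta(G)\geq k^2+k$ has a $(k+1)$-connected induced subgraph $H$ with $\partial(H)\subsetneq V(H)$ and $|\partial(H)|\leq k^2+k-1$.
\end{restatesharp}

\begin{proof}
This time, let $X$ be minimal among the light sets with at least $k^2+k$ vertices; again $V(G)$ is such a set. By~\eqref{eq:frontier}, $|\partial(X)|\leq k^2+k-1<|X|$, so we need only show that $H=G[X]$ is $(k+1)$-connected. Suppose not. As before, $|X|\geq\delta+1\geq k+2$, the graph $H$ has a cut-partition $(A,B,C)$ with $|C|=k$, and by Lemma~\ref{l:split} we may assume that $A\cup C$ is light.

The minimality of $X$ gives $|A\cup C|<k^2+k\leq\delta$. Hence every vertex of $A$ has a neighbor outside $A\cup C$, and this neighbor is not in $B$. Moreover, Lemma~\ref{l:large} gives $|A\cup C|>\delta-k\geq k^2$. Thus
\begin{equation}\label{eq:side}
A\subseteq\partial(X)\qquad\text{and}\qquad |A|\geq k^2-k+1\geq k.
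\end{equation}

We next show that $B\cup C$ is light too. Set $s=\frac{|A|}{k(k+1)}$. By~\eqref{eq:side}, we have $s\geq\frac1{k+1}$, and the vertices of $A$ contribute at least $\frac{|A|}{k+1}=ks$ to $w(X)$. Deleting $A$ from $X$ does not change the contribution of any vertex of $B$. For $v\in C$, the numbers $x=p_X(v)$ and $b=p_{B\cup C}(v)$ satisfy $0\leq b-x\leq|A|/\delta\leq s$. If $x>0$, then $f(b)-f(x)\leq b-x\leq s$, and if $x=0$, then $f(b)\leq\max\{b,\frac1{k+1}\}\leq s$. So the contribution of each of the $k$ vertices of $C$ grows by at most $s$, and therefore $w(B\cup C)\leq w(X)<k$.

The argument that gave~\eqref{eq:side} now applies to $B$ as well. It follows that
\[
|\partial(X)|\geq|A|+|B|\geq 2(k^2-k+1)=k^2+k+(k-1)(k-2)\geq k^2+k,
\]
contrary to~\eqref{eq:frontier}.
\end{proof}

\end{document}
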